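# Long-time homogenization of the wave equation from one quasimode

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Benoit and Gloria on long-time homogenization of the wave equation with periodic, almost periodic or random coefficients. We average the last corrector over one wavelength, which makes it stationary. The correctors then sum to a quasimode of a self-adjoint operator, and the theorem follows from the spectral theorem and Parseval's identity. Under the same hypotheses, the proof gives a better error bound, for data in $H^{\ell+1}$. Asymptotic ballistic transport follows by one integration by parts.

## 1. Introduction

### 1.1 Setting

Let $(\Omega,\mathbb P)$ be a probability space with a measure-preserving action $(\tau_n)$ of $\mathbb Z^d$. A *field* is a jointly measurable function of $(x,\omega)\in\mathbb R^d\times\Omega$. It is *stationary* if $f(x+n,\omega)=f(x,\tau_n\omega)$ for all $n\in\mathbb Z^d$. Periodic media are the case where $\Omega$ is a point.

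Let $Q=[0,1)^d$, and let $\mathcal H$ be the Hilbert space of complex stationary fields with
$$\langle f,g\rangle=\mathbb E\int_Q f\bar g,\qquad \|f\|^2=\langle f,f\rangle<\infty .$$
We use the same notation for vector and matrix fields, and put $\mathcal H^1=\{f\in\mathcal H:\nabla f\in\mathcal H\}$. Derivatives and equations are meant in the sense of distributions, almost surely. For a general field we write $|||v|||^2=\mathbb E\int_{\mathbb R^d}|v|^2$.

Let $a$ be a stationary real symmetric matrix field with $\mathrm{Id}\le a\le\Lambda\,\mathrm{Id}$, and let $L_\varepsilon=-\nabla\cdot a(\cdot/\varepsilon)\nabla$. The solution of
$$\partial_t^2u_\varepsilon+L_\varepsilon u_\varepsilon=0,\qquad u_\varepsilon(0)=u_0,\qquad\partial_tu_\varepsilon(0)=0$$
is $u_\varepsilon(t)=\cos(t\sqrt{L_\varepsilon})u_0$. The datum $u_0$ is deterministic.

Fix an integer $\ell\ge1$, a constant $K\ge1$, and
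$$\mu(r)=(1+r)^{\alpha_1}\log^{\alpha_2}(2+r),\qquad 0\le\alpha_1<1,\quad\alpha_2\ge0 .$$

**Hypothesis (H).** For each unit vector $e$ there are real scalar fields $\varphi_j,\chi_j$ and real skew-symmetric matrix fields $\sigma_j$, for $0\le j\le\ell$, with $\varphi_0=1$, $\sigma_0=0$ and $\chi_0=\chi_1=0$. There are also vectors $b_0,\dots,b_{\ell-1}\in\mathbb R^d$. With $\lambda_j=e\cdot b_j$ and $X_j=\nabla\chi_j$, we have for $1\le j\le\ell$
$$a(\nabla\varphi_j+e\varphi_{j-1})=b_{j-1}+(\nabla\cdot\sigma_j+\sigma_{j-1}e)-X_{j-1},\tag{1}$$
$$-(\nabla\cdot X_j+e\cdot X_{j-1})=\sum_{m=1}^{j-1}\lambda_{j-1-m}\,\varphi_m .\tag{2}$$
Here $(\nabla\cdot\sigma)_m=\sum_n\partial_n\sigma_{mn}$. The gradients $\nabla\varphi_j,\nabla\sigma_j$ belong to $\mathcal H$. The triples $V_j=(\varphi_j,\sigma_j,X_j)$ satisfy
$$V_j\in\mathcal H,\quad \|V_j\|+|\lambda_j|\le K\quad(j<\ell),\qquad\quad \mathbb E\int_{|y-x|<1}|V_\ell(y)|^2dy\le K^2\mu(|x|)^2\quad(x\in\mathbb R^d).\tag{3}$$
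Finally, $\lambda_j=\bar a_j\cdot e^{\otimes(j+2)}$ for constant tensors $\bar a_j$, the homogenized tensors.

This is the part of Definition 2.1 and Hypothesis 1 of Benoit and Gloria [BG] that we need. Their $\tilde a_je$ is our $b_j$, and their equation $\nabla\cdot\sigma_j=q_j$ is (1). The last triple $V_\ell$ need not be stationary.

The homogenized symbol is the polynomial
$$\lambda(k)=\kappa^2\sum_{j=0}^{\ell-1}(i\kappa)^j\lambda_j(e),\qquad k=\kappa e,\quad\kappa=|k|.$$
We call a Borel function $p:\mathbb R^d\to[0,\infty)$ *admissible* if $|p(k)-\lambda(k)|\le K|k|^{\ell+2}$ for $|k|\le1/K$. (One may always enlarge $K$.) The corresponding homogenized wave is
$$\bar u_\varepsilon(t)=\cos\big(t\varepsilon^{-1}\sqrt{p}\,(-i\varepsilon\nabla)\big)u_0 .$$

Constants in $\lesssim$ and $O(\cdot)$ depend only on $d,\ell,\Lambda,K,\alpha_1,\alpha_2$, unless stated otherwise. Set
$$\delta(\kappa)=\kappa^\ell\mu(1/\kappa),\qquad0<\kappa\le1 .$$
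On $[1,\infty)$ the function $\mu$ is nondecreasing and at least $1$. Moreover $\mu(r)=o(r)$, and $\mu(sr)\lesssim s\mu(r)$ for $r,s\ge1$. Hence
$$\kappa^\ell\le\delta(\kappa)\lesssim1,\qquad\delta(\kappa)=o(\kappa^{\ell-1})\ \text{ as }\kappa\to0,\qquad\delta(\varepsilon s)\lesssim\delta(\varepsilon)(1+s)^\ell\ \text{ for }0<s\le1/\varepsilon.\tag{4}$$

### 1.2 Results

**Theorem 1 (long-time homogenization).** *Assume (H).*

*(i) $\lambda_0\ge1$, and $\lambda_j=0$ for all odd $j<\ell$. In particular $\lambda(k)$ is real.*

*(ii) For every admissible $p$, all $u_0\in H^{\ell+1}(\mathbb R^d)$, $0<\varepsilon\le1$ and $t\in\mathbb R$,*
$$|||u_\varepsilon(t)-\bar u_\varepsilon(t)|||\lesssim\big(\varepsilon+\delta(\varepsilon)(1+|t|)\big)\|u_0\|_{H^{\ell+1}} .\tag{5}$$

**Theorem 2 (ballistic transport).** *Assume (H), and let $0\ne u_0\in H^{\ell+1}(\mathbb R^d)$. There are $c,C,\varepsilon_0>0$, depending also on $u_0$, such that for all $0<\varepsilon\le\varepsilon_0$ and $T\ge0$,*
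$$\Big(\int_T^{T+1}\mathbb E\int_{1+|x|\ge cT}|u_\varepsilon(t,x)|^2\,dx\,dt\Big)^{1/2}\ge c-C\delta(\varepsilon)T .$$

### 1.3 Previous work

For periodic media, long-time dispersion was identified by Santosa and Symes [SS]. It was justified by Lamacz [L] and by Dohnal, Lamacz and Schweizer [DLS]. Birman and Suslina [BS] proved the periodic case $\ell=1$ of (5) by Floquet–Bloch theory. See [CL] for a survey.

Benoit and Gloria treated all orders and general stationary media. For Schwartz data and three particular homogenized waves, they proved
$$\sup_{0\le t\le T}|||u_\varepsilon(t)-\bar u_\varepsilon(t)|||\le C(u_0)\Big(\max\{\varepsilon,\delta(\varepsilon)\}+\varepsilon^\ell T\mu(T/\varepsilon)\Big)\tag{6}$$
[BG, Theorems 1 and 2, Corollary 1]. They deduced asymptotic ballistic transport [BG, Theorem 4].

For waves generated by a source term, Allaire, Lamacz-Keymling and Rauch [ALR] obtained arbitrary accuracy in periodic media. Abdulle and Pouchon [AP] gave well-posed periodic effective equations on arbitrary time scales. Duerinckx, Gloria and Ruf [DGR] obtained high-order accuracy in the energy norm for periodic and Gaussian media. Like [BG], these works build an approximate solution in physical space and control its residual by energy estimates for the wave equation.

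Duerinckx and Gloria [DG] use long-time homogenization to prove almost sure dispersive estimates. For media with a finite range of dependence, they reach times $\varepsilon^{-d/2}$ up to an arbitrarily small power.

### 1.4 What is new

The main contribution is the proof. Its key step is to replace $V_\ell$ by a stationary average at scale $1/|k|$. The error this creates is no larger than the truncation error already present. The problem then decouples exactly in $k$, and time enters only through the Lipschitz bound for the cosine.

| In [BG] | Here |
|---|---|
| Quadratic corrector identities and an induction, to show that odd $\lambda_j$ vanish | A Rayleigh quotient is real |
| Two energy estimates, with integration by parts in space and time | $B^2-\nu^2=(B-\nu)(B+\nu)$ |
| Weighted estimates for the spreading wave against growing correctors | Not needed |
| Preparing the datum, then removing the correctors | One triangle inequality |
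| A further energy estimate for each homogenized equation | All admissible $p$ at once |
| Gaussian localization and convolution estimates for transport | One integration by parts |

The proof of Theorem 1 occupies Sections 2–4. It uses the Lax–Milgram, Parseval, Weierstrass and spectral theorems, and no result from homogenization theory.

The conclusion is also stronger than (6). The factor $\mu(T/\varepsilon)$ becomes $\mu(1/\varepsilon)$, and the datum needs $\ell+1$ derivatives and no weight. For example, $\ell=1$ and $\mu(r)=(1+r)^{1/2}$ give homogenization for $T\ll\varepsilon^{-1/2}$ instead of $T\ll\varepsilon^{-1/3}$. For finite-range media such time scales are essentially in [DG]. I have not found (5) under (H) alone in the literature. Section 6 derives the statements of [BG] from ours.

Several ingredients are known. The correctors, and the idea of summing them into an approximate Bloch wave, are from [BG]. The fibration in Lemma 4 is standard; it goes back to [PV] and is developed for Schrödinger operators in [DGS, DS]. Stationary approximations of growing correctors are classical, usually through a massive term [PV], and [DGJ] uses such approximations at first order for resolvent estimates. Quasimodes and non-stationary phase are textbook tools.

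As in the theorems of [BG], we treat the scalar equation and second moments, and the corrector bounds are a hypothesis. We do not treat their side results on elliptic equations, source terms and systems.

## 2. Two lemmas on stationary fields

For $V\in L^2(\mathbb R^d\times\Omega)$ with bounded support in $x$, define the periodization
$$\Pi V(x,\omega)=\sum_{n\in\mathbb Z^d}V(x+n,\tau_{-n}\omega).$$
Then $\Pi V\in\mathcal H$. The map $\Pi$ commutes with derivatives and with multiplication by stationary fields. By invariance of $\mathbb P$, we have $\langle w,\Pi V\rangle=\mathbb E\int_{\mathbb R^d}w\bar V$ for $w\in\mathcal H$.

Fix $\rho\in C_c^\infty((-1,1)^d)$ with $\int\rho=1$. For $R\ge1$, let $\eta_R=\mathbf 1_Q*R^{-d}\rho(\cdot/R)$. This function is supported in $[-2R,2R]^d$, and
$$\sum_n\eta_R(\cdot+n)=1,\qquad|\eta_R|+R|\nabla\eta_R|\lesssim R^{-d}.$$
In particular $\Pi(\eta_Rw)=w$ for $w\in\mathcal H$.

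Write $D_k=\nabla+ik$. For a vector field $F$ and a scalar field $h$ in $\mathcal H$, we have the integration by parts rule
$$-D_k\cdot F=h\quad\Longleftrightarrow\quad\langle F,D_kw\rangle=\langle h,w\rangle\ \text{ for all }w\in\mathcal H^1.\tag{7}$$
Indeed, testing the equation with a field $V\in L^2(\Omega;H^1(\mathbb R^d))$ of bounded support gives exactly the right-hand identity for $w=\Pi V$. Every $w\in\mathcal H^1$ has this form, with $V=\eta_1w$.

**Lemma 3 (making a field stationary).** *Let $V$ satisfy the last bound in (3), and put $V^R=\Pi(\eta_RV)$. Then $\|V^R\|\lesssim\mu(R)$. If $\partial$ is the gradient or the divergence and $\partial V\in\mathcal H$, then $\|\partial V^R-\partial V\|\lesssim\mu(R)/R$.*

*Proof.* At each point, $O(R^d)$ terms of the sum defining $V^R$ are nonzero. By Cauchy–Schwarz,
$$\|V^R\|^2\lesssim R^d\,\mathbb E\int|\eta_RV|^2\lesssim R^{-d}\,\mathbb E\int_{[-2R,2R]^d}|V|^2\lesssim\mu(R)^2 .$$
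Since $\Pi(\eta_R\partial V)=\partial V$, the difference $\partial V^R-\partial V$ is the periodization of a product of $V$ and $\nabla\eta_R$. The same estimate applies and gains a factor $1/R$. ∎

The form $\langle aD_kv,D_kw\rangle$ on $\mathcal H^1$ is symmetric, nonnegative, closed and densely defined. Let $B_k\ge0$ be the square root of the associated self-adjoint operator on $\mathcal H$. Its domain is $\mathcal H^1$, and
$$\langle B_kv,B_kw\rangle=\langle aD_kv,D_kw\rangle,\qquad\|D_kw\|\le\|B_kw\| .$$
Let $\Gamma=[-\pi,\pi]^d$ and $\hat u(\xi)=\int e^{-i\xi\cdot x}u(x)\,dx$.

**Lemma 4 (fibration).** *Let $f$ be bounded and continuous on $[0,\infty)$, and let $q$ be bounded and Borel on $\mathbb R^d$. If $u\in L^2(\mathbb R^d)$ and $\hat u$ is supported in $\Gamma/\varepsilon$, then*
$$|||f(\varepsilon\sqrt{L_\varepsilon})u-q(-i\varepsilon\nabla)u|||^2=(2\pi)^{-d}\int|\hat u(\xi)|^2\,\big\|\big(f(B_{\varepsilon\xi})-q(\varepsilon\xi)\big)1\big\|^2\,d\xi .$$

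*Proof.* By dilation we may take $\varepsilon=1$. For $F\in L^2(\Gamma;\mathcal H)$, set
$$JF(x,\omega)=(2\pi)^{-d}\int_\Gamma e^{ik\cdot x}F(k)(x,\omega)\,dk .$$
By stationarity, the functions $JF(x+n,\tau_{-n}\omega)$ on $Q\times\Omega$, for $n\in\mathbb Z^d$, are the Fourier coefficients of $k\mapsto e^{ik\cdot x}F(k)\in L^2(Q\times\Omega)$. Parseval's identity gives
$$|||JF|||^2=(2\pi)^{-d}\int_\Gamma\|F(k)\|^2\,dk .\tag{8}$$

Let $G(k)=(1+B_k^2)^{-1}F(k)$. By Lax–Milgram, $(1+B_k^2)^{-1}:\mathcal H\to\mathcal H^1$ is bounded and depends continuously on $k$. So by (8), both $JG$ and $\nabla JG=J(D_kG)$ are square integrable. By (7),
$$(1-\nabla\cdot a\nabla)\big(e^{ik\cdot x}G(k)\big)=e^{ik\cdot x}F(k).$$
Integrating in $k$ gives $JG=(1+L_1)^{-1}JF$. Hence
$$f(\sqrt{L_1})\,JF=J\big(f(B_k)F\big)$$
whenever $f(y)$ is a polynomial in $(1+y^2)^{-1}$. By Weierstrass, every bounded continuous $f$ is the pointwise limit of a uniformly bounded sequence of such functions. The identity passes to the limit by the spectral theorem and dominated convergence.

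Finally take $F(k)=\hat u(k)1$. Then $JF=u$ and $J(qF)=q(-i\nabla)u$, and (8) gives the claim. ∎

## 3. The quasimode

In this section and the next, $k=\kappa e$ with $0<\kappa\le1$. We abbreviate $D=D_k$, $B=B_k$ and $\delta=\delta(\kappa)$.

**Lemma 5.** *There is $\psi\in\mathcal H^1$ with $\|\psi-1\|\lesssim\kappa+\delta$ and*
$$\big|\langle B\psi,Bw\rangle-\lambda(k)\langle\psi,w\rangle\big|\lesssim\kappa\delta\,\big(\|Bw\|+\kappa\|w\|\big)\qquad\text{for all }w\in\mathcal H^1.\tag{9}$$

*Proof.* Put $z=i\kappa$, so that $D=\nabla+ze$.

The triple $V_\ell$ enters (1) and (2) only through $\nabla\varphi_\ell$, $\nabla\cdot\sigma_\ell$ and $\nabla\cdot X_\ell$. These belong to $\mathcal H$, the last one by (2). Replace $V_\ell$ by $V_\ell^R$ with $R=1/\kappa$, keeping the same names. The new $\sigma_\ell$ is still skew-symmetric. By Lemma 3, all the $V_j$ now belong to $\mathcal H$, and $\|z^\ell V_\ell\|\lesssim\delta$. Equations (1) and (2) for $j=\ell$, multiplied by $z^\ell$, now hold up to errors of norm $O(\kappa\delta)$.

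Set
$$(\psi,S,X)=\sum_{j=0}^\ell z^j(\varphi_j,\sigma_j,X_j),\qquad b=\sum_{j=0}^{\ell-1}z^jb_j .$$
Then $\psi\in\mathcal H^1$, $\|\psi-1\|\lesssim\kappa+\delta$, and $\lambda(k)=-z^2\,e\cdot b$. Up to terms bounded by $\|z^{\ell+1}V_\ell\|\lesssim\kappa\delta$, the fields $D\psi$, $D\cdot S$, $D\cdot X$ and $zX$ equal, respectively,
$$\sum_{j=1}^\ell z^j(\nabla\varphi_j+e\varphi_{j-1}),\quad\sum_{j=1}^\ell z^j(\nabla\cdot\sigma_j+\sigma_{j-1}e),\quad\sum_{j=1}^\ell z^j(\nabla\cdot X_j+e\cdot X_{j-1}),\quad\sum_{j=1}^\ell z^jX_{j-1}.$$
Multiplying (1) and (2) by $z^j$ and summing therefore gives
$$aD\psi=zb+D\cdot S-zX+g,\qquad-D\cdot X=z(e\cdot b)(\psi-1)+h,\qquad\|g\|+\|h\|\lesssim\kappa\delta .$$
In the second identity we completed the product $z(e\cdot b)(\psi-1)$ by adding the terms $z^{1+n+m}\lambda_n\varphi_m$ with $n+m\ge\ell$. Each has norm $O(\kappa\delta)$.

Apply $-D\cdot$ to the first identity. We have $D\cdot(D\cdot S)=0$, because $S$ is skew-symmetric and the components of $D$ commute. With the second identity, this yields
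$$-D\cdot(aD\psi-g)=-z^2\,e\cdot b+zD\cdot X=\lambda(k)\psi-zh .$$
By (7), the left side of (9) equals $|\langle g,Dw\rangle-z\langle h,w\rangle|$, and (9) follows. ∎

## 4. Proof of Theorem 1

**Part (i).** Take $w=\psi$ in (9). Since $|\lambda(k)|\lesssim\kappa^2$ and $\|\psi\|+\delta\lesssim1$, we get $\|B\psi\|^2\lesssim\kappa^2+\kappa\|B\psi\|$. Thus $\|B\psi\|\lesssim\kappa$, and (9) becomes
$$\lambda(k)\|\psi\|^2=\|B\psi\|^2+O(\kappa^2\delta).\tag{10}$$
Fix $e$ and let $\kappa\to0$. Then $\|\psi-1\|\to0$, and $\kappa^2\delta=o(\kappa^{\ell+1})$ by (4). So $\operatorname{Im}\lambda(\kappa e)=o(\kappa^{\ell+1})$. This is a polynomial in $\kappa$ of degree at most $\ell+1$, so it vanishes. Hence $\lambda_j=0$ for odd $j$.

By (7) with $k=0$ and constant $F$, we have $\mathbb E\int_Q\nabla\psi=0$. Therefore
$$\|B\psi\|\ge\Big|\mathbb E\int_QD\psi\Big|=\kappa\,\Big|\mathbb E\int_Q\psi\Big|=\kappa(1+o(1)),$$
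and (10) gives $\lambda_0\ge1$.

**Part (ii).** By (i), there is $\kappa_0\in(0,1/K]$, depending only on $K$ and $\ell$, such that $\nu:=\sqrt{p(k)}\ge\kappa/2$ for $\kappa\le\kappa_0$. For such $k$ we have $|\nu^2-\lambda(k)|\le K\kappa^2\delta$. So (9) also holds with $\nu^2$ in place of $\lambda(k)$.

Let $r=(B-\nu)\psi$, and choose $w=(B+\nu)^{-1}r\in\mathcal H^1$. Since $B\ge0$, we have $\|Bw\|\le\|r\|$ and $\kappa\|w\|\le2\|r\|$. Hence
$$\|r\|^2=\langle(B-\nu)\psi,(B+\nu)w\rangle=\langle B\psi,Bw\rangle-\nu^2\langle\psi,w\rangle\lesssim\kappa\delta\,\|r\|,$$
that is, $\|(B-\nu)\psi\|\lesssim\kappa\delta$.

For real $s,y$ we have $|\cos(sy)-\cos(s\nu)|\le\min\{2,|s||y-\nu|\}$. Writing $1=(1-\psi)+\psi$, the spectral theorem gives
$$\|(\cos(sB)-\cos(s\nu))1\|\le2\|1-\psi\|+|s|\,\|(B-\nu)\psi\|\lesssim\kappa+\delta(\kappa)(1+\kappa|s|).$$
Take $k=\varepsilon\xi$ and $s=t/\varepsilon$. By (4), the right side is
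$$\lesssim\big(\varepsilon+\delta(\varepsilon)(1+|t|)\big)(1+|\xi|)^{\ell+1}.$$
Lemma 4, with $f(y)=\cos(sy)$ and $q=\cos(s\sqrt p)$, now gives (5) for the part of $u_0$ with frequencies $|\xi|\le\kappa_0/\varepsilon$.

The rest of $u_0$ has $L^2$ norm at most $\varepsilon\|\nabla u_0\|_{L^2}/\kappa_0$, and both propagators are contractions on $L^2$. ∎

## 5. Proof of Theorem 2

Take $p=\max\{\lambda,0\}$, which equals $\lambda$ near $0$ by Theorem 1(i). Put $\nu_\varepsilon(\xi)=\varepsilon^{-1}\sqrt{p(\varepsilon\xi)}$. As $\varepsilon\to0$, the functions $\nu_\varepsilon$ converge to $\nu_0(\xi)=(\bar a_0\cdot\xi^{\otimes2})^{1/2}$ with all derivatives on compact subsets of $\mathbb R^d\setminus\{0\}$. Euler's identity gives $|\nabla\nu_0|\ge\nu_0/|\xi|\ge1$.

For $\nu>0$ and every $T$,
$$\int_T^{T+1}\cos^2(t\nu)\,dt\ge\frac12\Big(1-\frac{|\sin\nu|}{\nu}\Big)>0 .$$
By Plancherel and Fatou, there is $c_0>0$ such that $\|\bar u_\varepsilon\|_{L^2((T,T+1)\times\mathbb R^d)}\ge4c_0$ for all $T$ and all small $\varepsilon$.

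Choose $\theta$ with $\hat\theta\in C_c^\infty(\mathbb R^d\setminus\{0\})$ and $\|u_0-\theta\|_{L^2}\le c_0$. For small $\varepsilon$, the vector field $Y=\hat\theta\,\nabla\nu_\varepsilon/|\nabla\nu_\varepsilon|^2$ is bounded in $C^1$ uniformly in $\varepsilon$, and
$$\pm it\,e^{\pm it\nu_\varepsilon}\hat\theta=\nabla\cdot\big(e^{\pm it\nu_\varepsilon}Y\big)-e^{\pm it\nu_\varepsilon}\,\nabla\cdot Y .$$
The inverse Fourier transform turns the divergence in the first term into the scalar product with $-ix$. Hence
$$\big\|(1+|x|)^{-1}\cos(t\nu_\varepsilon(-i\nabla))\theta\big\|_{L^2}\le C_1/t\qquad(t>0).$$

Let $c=\min\{c_0,c_0/C_1\}$. On $(T,T+1)\times\{1+|x|<cT\}$, the $L^2$ norm of $\bar u_\varepsilon$ is at most $c_0+C_1c\le2c_0$. So its norm on $(T,T+1)\times\{1+|x|\ge cT\}$ is at least $2c_0$. By (5), passing from $\bar u_\varepsilon$ to $u_\varepsilon$ costs at most $C(\varepsilon+\delta(\varepsilon)(2+T))$. For small $\varepsilon$ this is at most $c_0+C\delta(\varepsilon)T$. ∎

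## 6. The statements of Benoit and Gloria

### The error bound

Considering $T\le1$ and $T\ge1$ separately gives
$$\varepsilon+\delta(\varepsilon)(1+T)\le3\max\{\varepsilon,\delta(\varepsilon)\}+\varepsilon^\ell T\mu(T/\varepsilon).$$
So (5) implies (6). It remains to identify their three homogenized waves.

- **[BG, Theorem 1].** Their wave is $\bar u_\varepsilon$ for $p=\max\{\lambda,0\}$, with a cutoff that removes frequencies of order $1/\varepsilon$ and higher. The cutoff changes it by $O(\varepsilon\|\nabla u_0\|_{L^2})$.

- **[BG, Theorem 2].** Their regularized equation has symbol $p(k)=\lambda(k)+\gamma_\ell|k|^{2\lceil\ell/2\rceil+2}$, where the constant $\gamma_\ell$ is assumed large enough that $p\ge0$. This $p$ is admissible.

- **[BG, Corollary 1].** Here $\ell\in\{3,4\}$ and $\lambda=A_0-A_2$, with $A_j(k)=\bar a_j\cdot k^{\otimes(j+2)}$. Their Boussinesq equation has symbol $p=(A_0+P_4)/(1+P_2)$, where $P_2,P_4$ are nonnegative forms of degrees $2$ and $4$ with $A_2=P_2A_0-P_4$. Then $p-\lambda=P_2A_2/(1+P_2)$ vanishes to order $6$ at the origin, so $p$ is admissible.

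### Transport

After rescaling, the moment in [BG, Theorem 4] is
$$\mathcal M(\varepsilon,T/\varepsilon)=\Big(\int_T^{T+1}\mathbb E\int(1+|x|)^2|u_\varepsilon|^2\,dx\,dt\Big)^{1/2},$$
with $u_0$ a fixed Gaussian. By Theorem 2 it is at least $cT(c-C\delta(\varepsilon)T)$. Replacing $T$ by $\varepsilon^{-1-\gamma}T$ and renaming the constants gives
$$\mathcal M(\varepsilon,\varepsilon^{-2-\gamma}T)\ge c\,\varepsilon^{-1-\gamma}T\,\big(1-C\varepsilon^{\ell-1-\gamma}T\mu(1/\varepsilon)\big).$$

Their estimate has $\mu(\varepsilon^{-2-\gamma}T)$ in place of $\mu(1/\varepsilon)$. It follows from ours by monotonicity of $\mu$ when $\varepsilon^{-1-\gamma}T\ge1$. Otherwise it follows because our bracket is at least $1/2$ for small $\varepsilon$.

We obtain asymptotic ballistic transport of every order $0\le\gamma<\ell-1-\alpha_1$. The range in [BG] is $0\le\gamma<(\ell-1-2\alpha_1)/(1+\alpha_1)$, together with the borderline case $\ell=2$, $(\alpha_1,\alpha_2)=(\frac12,0)$, $\gamma=0$. In particular, their restriction $\alpha_1\le\frac12$ for $\ell=2$ is not needed.

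### A term omitted in the statement of [BG, Theorem 2]

Theorem 2 and Corollary 1 of [BG] are stated with $\varepsilon$ in place of $\max\{\varepsilon,\delta(\varepsilon)\}$ in (6). The two bounds are equivalent if $\ell\ge2$ or $T\ge1$, so we have proved the stated form in those cases. For $\ell=1$ and $T<1$, their proof gives (6), and the stated form is false in general. Here is a counterexample.

Let $d=1$, and let $a$ be constant on each interval $[n,n+1)$, with independent, identically distributed, non-deterministic values. Then (H) holds with $\ell=1$ and $\mu(r)=(1+r)^{1/2}$. Indeed, take for $b_0$ the harmonic mean of $a$, with $\varphi_1(x)=\int_0^x(b_0/a-1)$ and $\sigma_1=0$.

Suppose the error were at most $C(\varepsilon+\varepsilon T\mu(T/\varepsilon))$ for all $T$ and $\varepsilon$, for some $u_0\neq0$ with $\hat u_0\in C_c^\infty$. Fix $N\ge1$, take $T=\varepsilon Ns$, and integrate using $\int_0^\infty e^{-s}\cos(Nsy)\,ds=(1+N^2y^2)^{-1}$. This gives
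$$|||(1+N^2\varepsilon^2L_\varepsilon)^{-1}u_0-u_0|||\le C\varepsilon+O_{N,u_0}(\varepsilon^2).$$

The field $v_k=(1+N^2B_k^2)^{-1}1-1$ solves $N^{-2}v_k-D_k\big(a(D_kv_k+ik)\big)=0$. By Lax–Milgram, $v_k=ik\phi_N+O_N(k^2)$, where $\phi_N\in\mathcal H^1$ solves $N^{-2}\phi_N-(a(\phi_N'+1))'=0$ and $\|\phi_N'\|\le\Lambda$. Applying Lemma 4 and letting $\varepsilon\to0$ shows that $\|\phi_N\|$ is bounded uniformly in $N$.

A weak limit $\phi\in\mathcal H^1$ then satisfies $(a(\phi'+1))'=0$. Ergodicity and $\mathbb E\int_Q\phi'=0$ force $\phi'=b_0/a-1$. By independence, $\|\phi(\cdot+n)-\phi\|^2$ grows linearly in $n$. This contradicts $\|\phi(\cdot+n)-\phi\|\le2\|\phi\|$.

## References

[ALR] G. Allaire, A. Lamacz-Keymling, J. Rauch, *Crime pays; homogenized wave equations for long times*, Asymptot. Anal. 128 (2022); arXiv:1803.09455.

[AP] A. Abdulle, T. Pouchon, *Effective models and numerical homogenization for wave propagation in heterogeneous media on arbitrary timescales*, arXiv:1905.09062.

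[BG] A. Benoit, A. Gloria, *Long-time homogenization and asymptotic ballistic transport of classical waves*, Ann. Sci. Éc. Norm. Supér. 52 (2019); arXiv:1701.08600. Statements and numbering refer to the arXiv text.

[BS] M. Sh. Birman, T. A. Suslina, *Operator error estimates in the homogenization problem for nonstationary periodic equations*, St. Petersburg Math. J. 20 (2009).

[CL] K. Cherednichenko, Y.-S. Lim, *Operator aspects of wave propagation through periodic media*, arXiv:2504.01769.

[DG] M. Duerinckx, A. Gloria, *Large-scale dispersive estimates for acoustic operators: homogenization meets localization*, arXiv:2304.14046.

[DGJ] T. Dang, Y. Gorb, S. Jiménez Bolaños, *A point-free theory of quantitative homogenization*, arXiv:2608.05077.

[DGR] M. Duerinckx, A. Gloria, M. Ruf, *A spectral ansatz for the long-time homogenization of the wave equation*, J. Éc. polytech. Math. 11 (2024), 523–587.

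[DGS] M. Duerinckx, A. Gloria, C. Shirley, *Approximate normal forms via Floquet–Bloch theory: Nehorošev stability for linear waves in quasiperiodic media*, arXiv:1809.07106.

[DLS] T. Dohnal, A. Lamacz, B. Schweizer, *Bloch-wave homogenization on large time scales and dispersive effective wave equations*, Multiscale Model. Simul. 12 (2014).

[DS] M. Duerinckx, C. Shirley, *A new spectral analysis of stationary random Schrödinger operators*, arXiv:2004.12025.

[L] A. Lamacz, *Dispersive effective models for waves in heterogeneous media*, Math. Models Methods Appl. Sci. 21 (2011).

[PV] G. Papanicolaou, S. R. S. Varadhan, *Boundary value problems with rapidly oscillating random coefficients*, in Random Fields (Esztergom, 1979), North-Holland, 1981.

[SS] F. Santosa, W. Symes, *A dispersive effective medium for wave propagation in periodic composites*, SIAM J. Appl. Math. 51 (1991).
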